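# Few Samples Match Known Distributions in Online Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

In online allocation, $n$ requests arrive in adversarial order, and each must be served at once by one decision from its menu. When the request distributions are known, the standard method is to round a fractional solution independently. Faw, Singla and Wang recently matched this method for $m$ unstructured resources, given one sample from each of a random $p$-fraction of the distributions and budgets larger by a factor $1/p$.

We prove such a result for every norm and every system of resources, finite or infinite. For Lipschitz convex objectives of the total load, and any set $K$ of possible loads, the minimax regret is $\Theta(\mathrm{Rad}_{pn}(K)/p)$, where $\mathrm{Rad}$ is the classical Rademacher complexity. With known distributions it is $\Theta(\mathrm{Rad}_n(K))$. For resource allocation with hard budgets, load balancing and mixed packing-covering, we bound the required budget by the one that independent rounding needs on the same system.

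All our algorithms come from one reduction to offline optimization: add the current request to a fresh random half of a pool of samples, and follow the offline solution.

## 1 Introduction

An online allocation algorithm receives $n$ requests, each with a menu of decisions that place loads on resources. It must choose one decision per request, irrevocably. The goal may be to maximize value within budgets, to keep the total load between given bounds, or to minimize a convex function of that load.

**Known distributions.** If request $t$ is drawn independently from a known distribution $\mathcal D_t$, one solves a relaxation and rounds it. The total load is then a sum of independent vectors, so the method benefits from any structure that makes such sums concentrate. Budgets of order $\epsilon^{-2}\log(m/\epsilon)$ suffice for $m$ arbitrary resources. For nested capacities or a semidefinite budget, the number of constraints is irrelevant.

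**Few samples.** In the $p$-Preview model of Faw, Singla and Wang [FSW26], the algorithm sees only one sample from each of $pn$ random distributions. The model contains the single-sample prophet model ($p=1$) and the $p$-Sample model (deterministic requests). Improving on [GSW25, GM26], they obtain $(1\pm\epsilon)$ guarantees with budgets $O(p^{-1}\epsilon^{-2}\log(m/\epsilon))$, and show that this is essentially tight for arbitrary loads in $[0,1]^m$.

Their reduction simulates a random-order algorithm, so its error is a martingale. The known algorithms for general norms [AD15] likewise rest on online learning. For $m$ unstructured resources, martingales and independent sums obey the same bounds. In general they do not: threshold constraints have Rademacher complexity $O(\sqrt n)$ but sequential complexity $\Omega(n)$ [RST15]. This leaves the following question.

> *Can one sample per distribution replace knowledge of the distributions, whatever the structure of the constraints?*

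### 1.1 Main Results

Let $K\ni0$ be the set of loads that a decision may have. Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs, and let $L$ be the algorithm's total load. We write $\mathsf{Opt}$ for the hindsight fractional optimum. For a bounded set $K$ in a normed space, put
$$\mathrm{Rad}_s(K)=\sup_{a_1,\dots,a_s\in K}\ \mathbb E\Big\|\sum_{l\le s}\sigma_la_l\Big\|.$$
Our first result determines the minimax regret for every norm, every $K$ and every $p$.

**Theorem 1.1 (Convex objectives).** *For every convex $1$-Lipschitz $\Phi$, there is a $p$-Preview algorithm with*
$$\mathbb E\,\Phi(L)\le \mathbb E\,\mathsf{Opt}+96\,\mathrm{Rad}_{pn}(K)/p.$$
*No regret bound below $\mathrm{Rad}_{pn}(K)/(16p)$ can be guaranteed for all such $\Phi$. With known distributions, the best guarantee lies between $\mathrm{Rad}_n(K)/6$ and $2\,\mathrm{Rad}_n(K)$.*

So at $p=1$, knowing the distributions improves the minimax regret by at most an absolute constant factor. The same algorithm has regret $O(1/p)$ for smooth objectives of the average load (Corollary 5.1).

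For multiplicative guarantees, let $K\subseteq[0,1]^J$, where $J$ is any set of resources, and fix $\epsilon\in(0,1/40]$. Call $\beta\ge 0$ a **rounding budget** for $I\subseteq J$, at accuracy $\epsilon$, if for all $a_1,\dots,a_n\in K$,
$$\Pr\Big[\ \sum_l\sigma_la_{l,j}\le\epsilon\Big(\sum_l a_{l,j}+\beta\Big)\ \text{ for all } j\in I\Big]\ge\tfrac12. \tag{1}$$
This asks only that independent rounding of a known half-integral solution succeed half of the time. We call $\beta$ **global** if (1) holds for $I=J$, and **local** if it holds for $I=\operatorname{supp}(a)$ for every $a\in K$. A global rounding budget is also local.

**Theorem 1.2 (Resource allocation).** *Let $\beta$ be a local rounding budget, and suppose that every budget satisfies*
$$B_j\ge 200\,\big(\beta+\epsilon^{-2}\ln(2/\epsilon)\big)/p.$$
*There is a $p$-Preview algorithm that never exceeds a budget and has expected value at least $(1-40\epsilon)\,\mathbb E\,\mathsf{Opt}$.*

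**Theorem 1.3 (Packing-covering and load balancing).** *Let $\beta$ be a global rounding budget, let $\delta\in(0,1)$, and put $\beta^*=(\beta+\epsilon^{-2}\ln(2/\delta))/p$. There are $p$-Preview algorithms with the following guarantees, each holding with probability at least $1-\delta$.*

1. *If the constraints $B^c\le L\le B^p$ can be met in expectation, then on every resource*
$$(1-O(\epsilon))B^c-O(\epsilon\beta^*)\le L\le(1+O(\epsilon))B^p+O(\epsilon\beta^*).$$
2. *The makespan $\sup_jL_j$ is at most $(1+O(\epsilon))\,\mathbb E\,\mathsf{Opt}+O(\epsilon\beta^*)$.*

Both hypotheses have converses (Section 6.2). For every $K$, any packing-covering algorithm needs a global rounding budget, even if it knows the distributions. For $0/1$ loads, LP rounding needs a local one.

Appendix A.2 verifies the following rounding budgets.

| Resource system | $\beta$ | Kind |
|---|---|---|
| $m$ arbitrary resources | $O(\epsilon^{-2}\log 2m)$ | global |
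| At most $d$ resources per decision | $O(\epsilon^{-2}\log 2d)$ | local |
| Laminar capacities of any depth | $O(\epsilon^{-2})$ | local |
| Unit-length reservations in continuous time | $O(\epsilon^{-2})$ | local |
| $0/1$ loads, constraints of VC dimension $d\ge1$ | $O(\epsilon^{-2}d\log n)$ | global |
| A $D\times D$ semidefinite budget | $O(\epsilon^{-2}\log 2D)$ | global |

The first row recovers the budget bounds of [FSW26]. In the other rows, the number of resources does not appear. No bound depends on the size of the menus or values, and no estimate of $\mathsf{Opt}$ is needed. Each arrival costs at most two offline solves. Unlike [FSW26], we do not obtain an item-pricing implementation.

### 1.2 Our Techniques

**Inserting the request into an offline instance.** We start from an idea of Kesselheim, Radke, Tönnis and Vöcking [KRTV18]. Add the request $w$ to a set $T$ of samples, solve the offline problem on $T+w$, and give $w$ its part of the solution. By symmetry, the expected load is correct. The difficulty is that all requests share the same samples, so their errors can reinforce one another.

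**A fresh half for every request.** We draw $T$ anew for each request, as a random half of a pool $Q$. For fixed $T$, the other half of $Q$ is a holdout set. Its load under the rule "solve $T+w$" estimates the load that this rule would create online. Averaged over $T$, the holdout load is *exactly* the average load of the offline solutions on halves of $Q$.

The online load therefore differs from an average of offline loads only by an average of holdout errors. Each such error is a Rademacher sum whose vectors are fixed before the signs are drawn. The argument needs no martingale, no uniform convergence over policies, and no stability of the offline solver.

**Choosing first and accepting second.** With hard budgets, a valuable request may be sent to a resource precisely because that resource looks underused in the sample. We use one pool to propose a decision and a second pool to accept or reject it. The holdout identity shows that nearly all proposals fit together. The second pool then controls the congestion on any resources that the first pool has chosen.

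### 1.3 Further Related Work

**Allocation from samples.** Near-optimal random-order algorithms appear in [AWY14, AD15, GM16, KRTV18]; the last of these also treats sparse requests. Zong and Jiang [ZJ26] handle infinitely many constraints through function approximation. Single-sample regret bounds for structured problems appear in [FJW26, XSG+26, YKK26]. Without large budgets, constant single-sample ratios are known for matroids [ABH+26] and subadditive buyers [CD26].

**Resampling.** Our rule is a form of bagging [Bre96]. Bounding an average of holdout errors by Jensen's inequality goes back to Blum, Kalai and Langford [BKL99], and Cornec [Cor10] studies cross-validation of subsampled predictors. See [Lar23, SBW24] for generalization and stability of bagging. Ivanisvili, van Handel and Volberg [IHV20] use resampling to replace martingales by independent signs in Banach spaces, which suggested our approach. Condition (1) is an offset Rademacher bound, as in [LRS15].

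## 2 Model and Preliminaries

**Definition 2.1 (Online allocation).** A *type* is a finite nonempty menu of decisions, each with a load in $K$. A *request* is a pair $(t,\gamma)$ of an index $t\in[n]$ and a type. On arrival, each request receives one decision from its menu.

- In *convex allocation*, we minimize a known convex function $\Phi(L)$. *Load balancing* is the case $\Phi(L)=\sup_jL_j$.
- In *packing-covering*, we aim for $B^c\le L\le B^p$. Entries of $B^c$ may be $0$, and entries of $B^p$ may be $\infty$.
- In *resource allocation*, decisions also have nonnegative values, and every menu has a null decision with zero load and value. We maximize total value subject to $L\le B$.

**Definition 2.2 ($p$-Preview [FSW26]).** An adversary fixes unknown distributions $\mathcal D_1,\dots,\mathcal D_n$ over types. For a uniformly random set of $s=pn$ indices $t$, the algorithm receives a sample request $(t,\tilde\gamma_t)$ with $\tilde\gamma_t\sim\mathcal D_t$. The online requests $(t,\gamma_t)$, with $\gamma_t\sim\mathcal D_t$, then arrive. All draws are independent.

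We assume $s\ge8$. To avoid measurability questions, each $\mathcal D_t$ has finite support, of any size. Our upper bounds hold even if the arrival order is chosen after all random draws. Throughout,
$$h=\lfloor s/8\rfloor,\qquad k=n/h\le16/p,\qquad\lambda=1+5\epsilon.$$

A *policy* assigns each request a distribution on its menu, and is run independently on different requests. Its *mean load* and *mean value* are the expected totals. Averaging the hindsight optimum given $\gamma_t$, for each $t$, yields a policy with the same mean load and value as that optimum.

### Balanced pairs

Random vectors $(X,Y)$ form a **balanced pair** if $X=\sum_{l\le h}x_l$ and $Y=\sum_{l\le h}y_l$ with $x_l,y_l\in K$, and the joint law of the summands is unchanged when $x_l$ and $y_l$ are exchanged for any set of indices $l$.

A random variable $G\ge0$ is **light** if $\mathbb E\,e^G\le2$. Then $\Pr[G>\ln(2/\delta)]\le\delta$. By Jensen's inequality, conditional expectations and convex combinations of light variables are light.

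**Lemma 2.3.** *Let $(X,Y)$ be balanced.*

1. *We have $\mathbb EX=\mathbb EY$ and $\mathbb E\|X-Y\|\le2\,\mathrm{Rad}_h(K)$. If $K$ lies in the unit ball of a Hilbert space, then $\mathbb E\|X-Y\|^2\le4h$.*
2. *If $\beta$ is a rounding budget for $I$, then there is a light $G$ such that $X\le\lambda Y+3\epsilon\beta+10G/\epsilon$ on all of $I$.*

The proof is in Appendix A.1. A *random $h$-set* consists of $h$ requests with distinct uniformly random indices and independently drawn types.

**Lemma 2.4.** *Consider $N\ge2h$ independent requests and a policy with mean load $\mu$. Let $X_0$ be the load of the policy on a random $h$-set $W$. There is a balanced pair $(X_0,Y_0)$ such that, given $W$ and its decisions, $Y_0$ has mean $\frac hN\mu$.*

*Consequently, if $\beta$ is a rounding budget for $I$, there are light $G,G'$ such that, on $I$,*
$$X_0\le\lambda\tfrac hN\mu+3\epsilon\beta+10G/\epsilon,\qquad \tfrac hN\mu\le\lambda X_0+3\epsilon\beta+10G'/\epsilon. \tag{2}$$

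*Proof.* List the indices of $W$ in random order as $t_1,\dots,t_h$. With probability $h/N$, set $t'_l=t_l$ for all $l$. Otherwise, let $t'_1,\dots,t'_h$ be distinct uniformly random indices outside $W$. Let $y_l$ be the load of the policy on an independent copy of request $t'_l$. The pair is balanced in both cases, and hence in their mixture.

Let $\mu_W$ be the contribution to $\mu$ of the indices in $W$. The conditional mean of $Y_0$ is
$$\frac hN\mu_W+\Big(1-\frac hN\Big)\frac h{N-h}(\mu-\mu_W)=\frac hN\mu.$$
For (2), apply Lemma 2.3(2) to $(X_0,Y_0)$ and to $(Y_0,X_0)$, and take conditional expectations. ∎

## 3 Online Allocation via Offline Algorithms

An *offline rule* $\mathcal A$ takes an unordered set $W$ of $h$ requests and returns a distribution on the menu of each one. Let $a(w,W)$ be the mean load that it gives to $w\in W$, and let $\mathrm{load}(W)=\sum_{w\in W}a(w,W)$. We assume nothing else about $\mathcal A$.

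> **Algorithm 1: $\mathrm{Resolve}_{\mathcal A}(w,Q)$**
>
> *Input:* a pool $Q$ of $2h-1$ requests, and a request $w$ whose index does not occur in $Q$.
>
> 1. Draw a uniformly random $T\subset Q$ of size $h-1$.
> 2. Run $\mathcal A$ on $T+w$, and return a decision drawn from the distribution assigned to $w$.

Every call uses fresh randomness. Define the *holdout load* of $T$ and the *average offline load* by
$$H(T)=\sum_{u\in Q\setminus T}a(u,T+u),\qquad \bar A=\operatorname*{avg}_{W\subseteq Q,\ |W|=h}\mathrm{load}(W).$$

**Observation 3.1 (Holdout identity).** *For every pool $Q$, the average of $H(T)$ over its subsets of size $h-1$ equals $\bar A$.*

*Proof.* The map $(T,u)\mapsto(T+u,u)$ is a bijection onto the pairs $(W,u)$ with $u\in W$. Hence $\sum_TH(T)=\sum_W\mathrm{load}(W)$. Both sums have $\binom{2h-1}{h-1}=\binom{2h-1}{h}$ terms. ∎

**Lemma 3.2 (Transfer).** *Take an exchangeable sequence of $2h-1+r$ requests with distinct indices, where $r\ge h$. Let $Q$ be the set of the first $2h-1$, and $R$ the set of the others. Serve each $w\in R$ by $\mathrm{Resolve}_{\mathcal A}(w,Q)$, and let $L_R$ be the total load. Let $\mathcal G$ be generated by $Q$, $R$ and these decisions. There are balanced pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ with*
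$$\tfrac hrL_R=\mathbb E[X_1\mid\mathcal G],\qquad \mathbb E[Y_1\mid\mathcal G]=\mathbb E[X_2\mid\mathcal G],\qquad \mathbb E[Y_2\mid\mathcal G]=\bar A.$$

*Proof.* Draw distinct uniformly random $w_1,\dots,w_h\in R$. Let $X_1$ be the sum of the loads that they actually received. This gives the first identity.

Let $Y_1$ be the sum of the loads from new calls $\mathrm{Resolve}_{\mathcal A}(w_l,Q)$. Given $Q$ and $w_1,\dots,w_h$, the $2h$ calls are independent, and the two calls for each $w_l$ have the same law. So $(X_1,Y_1)$ is balanced.

Next, draw one uniformly random $T\subset Q$ of size $h-1$, and list $Q\setminus T$ in random order as $u_1,\dots,u_h$. Independently for each $z$ among $w_1,\dots,w_h,u_1,\dots,u_h$, draw a decision for $z$ from $\mathcal A(T+z)$. Let $X_2$ be the total load of the $w_l$, and $Y_2$ that of the $u_l$. Given $T$, these $2h$ requests are exchangeable, and one randomized map is applied to each. So $(X_2,Y_2)$ is balanced.

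Given $\mathcal G$, both $Y_1$ and $X_2$ have mean $\frac hr\sum_{w\in R}\operatorname{avg}_Ta(w,T+w)$. The mean of $Y_2$ is $\operatorname{avg}_TH(T)$, which is $\bar A$ by Observation 3.1. ∎

**Corollary 3.3.** *In Lemma 3.2, if $\beta$ is a rounding budget for $I$, there are light $G,G'$ such that, on $I$,*
$$\tfrac hrL_R\le\lambda^2\bar A+8\epsilon\beta+25G/\epsilon,\qquad \bar A\le\lambda^2\tfrac hrL_R+8\epsilon\beta+25G'/\epsilon.$$

*Proof.* Apply Lemma 2.3(2) to both pairs and condition on $\mathcal G$. This gives light $G_1,G_2$ with
$$\tfrac hrL_R\le\lambda^2\bar A+3(1+\lambda)\epsilon\beta+10(G_1+\lambda G_2)/\epsilon.$$
Take $G=(G_1+\lambda G_2)/(1+\lambda)$ and use $1+\lambda\le5/2$. Reversing both pairs gives the second inequality. ∎

**Splitting the preview.** A request must not meet the sample with its own index. Choose four disjoint uniformly random pools $P_1,Q_1,P_2,Q_2$, each of $2h-1$ sample requests. Let $R_2$ consist of the online requests whose indices occur in $P_1\cup Q_1$, and let $R_1$ consist of all other online requests. Their sizes satisfy $r_1+r_2=n$ and $r_g\ge4h-2\ge h+1$.

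For each $g\in\{1,2\}$, the indices of $P_g,Q_g,R_g$ form uniformly random disjoint sets of fixed sizes, and the types are independent. This gives the following.

**Observation 3.4.** *List $P_g$, $Q_g$ and $R_g$ in turn, each in random order. The resulting sequence is distributed as an initial segment of the $n$ requests in uniformly random order. In particular, it is exchangeable.*

We analyze the two groups separately, so their dependence on each other plays no role.

## 4 Applications to Resource Allocation

We now prove Theorem 1.2. Let $\mathcal A_b$ return a maximum-value fractional allocation with load at most $b$, and let $\mathrm{val}_b(W)$ be its value. Put
$$\bar B=B/k,\qquad b_1=(1-30\epsilon)\bar B,\qquad b_2=(1-15\epsilon)\bar B.$$
We run the following algorithm on each group, and drop the subscript $g$.

> **Algorithm 2: Propose, then accept**
>
> The *proposal* of a request $w$ is $\mathrm{Resolve}_{\mathcal A_{b_1}}(w,P)$. The *reduced request* $\hat w$ has two decisions: the proposal and the null decision.
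>
> 1. Offline, draw one proposal for each member of $Q$, giving a pool $\hat Q$ of reduced requests.
> 2. When $w\in R$ arrives, draw its proposal and compute the tentative decision $\mathrm{Resolve}_{\mathcal A_{b_2}}(\hat w,\hat Q)$.
> 3. Take this decision if the group's load stays at most $\frac rnB$. Otherwise take the null decision.

The two group budgets sum to $B$, so the allocation is always feasible.

Let $\Delta=1+3\epsilon\beta+10\epsilon^{-1}\ln(2/\epsilon)$. The budget assumption and $k\le16/p$ give $\Delta\le\epsilon\bar B_j$ for all $j$. Using $\lambda^2\le1/(1-10\epsilon)$, we obtain
$$\lambda(1-36\epsilon)\bar B+\Delta\le b_1,\qquad \lambda^2b_1+3\Delta\le b_2,\qquad \lambda^2b_2+3\Delta\le\bar B. \tag{3}$$

### 4.1 The value of the proposals

The following pruning argument is in the spirit of [KRTV18].

**Lemma 4.1.** *Consider $N\ge2h$ independent requests and a policy with mean load $\mu$ and mean value $V$. If $b\ge\lambda\frac hN\mu+\Delta$, then a random $h$-set $W$ satisfies $\mathbb E\,\mathrm{val}_b(W)\ge(1-\epsilon)\frac hNV$.*

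*Proof.* Run the policy on $W$. Keep a decision if the total load is within $b$ on every resource that the decision uses. The kept decisions are feasible.

Condition on an index $t$ lying in $W$, on its type, and on its decision, whose load we call $a$. The other $h-1$ indices form a uniformly random subset of the remaining ones. Such a subset can be obtained from an independent random $h$-set, by deleting $t$ if it is present and a random member otherwise. Their load is therefore dominated by a copy of $X_0$.

By (2) with $I=\operatorname{supp}(a)$, this load is at most $b-1$ on $I$ with probability at least $1-\epsilon$. In that case the decision is kept. Multiply by its value and sum over $t$. ∎

Let $V_1=\mathbb E\,\mathrm{val}_{b_1}(W)$, for a random $h$-set $W$ of the original requests. Take the policy obtained from the hindsight optimum, and replace each decision by null with probability $36\epsilon$. Lemma 4.1 and (3) give
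$$kV_1\ge(1-37\epsilon)\,\mathbb E\,\mathsf{Opt}. \tag{4}$$

Let $w$ have a uniformly random index outside $P$, and let $T$ be the subsample used for its proposal. Then $T+w$ is a random $h$-set, and $w$ is a uniformly random member of it. So **the proposal of $w$ has expected value $V_1/h$**.

### 4.2 Nearly all proposals fit together

Given $P$, the reduced requests with indices outside $P$ are independent. There are $N=n-2h+1\ge2h$ of them. We regard the subsample $T$ behind a proposal as part of the reduced type. Let $V_2=\mathbb E\,\mathrm{val}_{b_2}(\hat W)$, where $\hat W$ is a random $h$-set of these reduced requests and the expectation also averages over $P$.

**Lemma 4.2.** $V_2\ge(1-\epsilon)^2V_1$.

*Proof.* In this proof, $a(\cdot,\cdot)$ and $H(T)$ refer to the rule $\mathcal A_{b_1}$ and the pool $P$. For $T\subset P$ of size $h-1$, define
$$M(T)=\frac hN\sum_{t\text{ outside }P}\mathbb E_{\gamma\sim\mathcal D_t}\,a\big((t,\gamma),\,T+(t,\gamma)\big).$$
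Say that $T$ *underestimates* resource $j$ if $M_j(T)>\lambda H_j(T)+\Delta$. A proposal is *safe* if it uses no resource that its own subsample underestimates. Given $P$, let $\pi$ be the policy that accepts exactly the safe proposals. We use $\pi$ only in the analysis.

*The load of $\pi$.* Let $\mu$ be its mean load given $P$. A subsample that underestimates $j$ contributes nothing to $\mu_j$. By Observation 3.1, for every $P$ and $j$,
$$\tfrac hN\mu_j\le\operatorname{avg}_T\big(\lambda H_j(T)+\Delta\big)\le\lambda b_{1,j}+\Delta. \tag{5}$$

*The value of $\pi$.* Let $w$ have a uniformly random index outside $P$. Condition on $w$, on its subsample $T$, and on its proposal, with load $a$. The set $P\setminus T$ is still a random $h$-set among the indices outside $T+w$.

Draw a further random $h$-set among the indices outside $P+w$. Give each request $z$ in these two sets a decision drawn from $\mathcal A_{b_1}(T+z)$. Let $X$ be the load of the new set and $Y$ the load of $P\setminus T$. With both sets listed in random order, $(X,Y)$ is balanced. Conditioning also on $P$, we have
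$$\mathbb E[Y\mid P]=H(T),\qquad \mathbb E[X\mid P]\ge M(T)-1,$$
since omitting the index of $w$ lowers each coordinate of $M(T)$ by at most $h/N\le1$.

Lemma 2.3(2) now gives a light $G$ with
$$M(T)\le\lambda H(T)+1+3\epsilon\beta+10G/\epsilon\quad\text{on }\operatorname{supp}(a).$$
So the proposal is safe with conditional probability at least $1-\epsilon$. The conditioning fixes its value. Hence the mean value $V^\pi$ of $\pi$ satisfies $\mathbb E_P[\frac hNV^\pi]\ge(1-\epsilon)V_1$.

Finally, (5) and (3) give $\lambda\frac hN\mu+\Delta\le b_2$. Apply Lemma 4.1 to $\pi$ for each $P$, and average. ∎

### 4.3 Few tentative decisions are blocked

**Lemma 4.3.** *Let $w$ be a uniformly random member of $R$. Given $P$, $w$ and the proposal of $w$, the probability that Step 3 blocks $w$ is at most $\epsilon$.*

*Proof.* Let $a$ be the load of the proposal. Under the conditioning, the reduced requests of $Q$ and $R-w$ still form an exchangeable sequence, and $r-1\ge h$. Let $L'$ be the total tentative load of $R-w$. Apply Corollary 3.3 with $I=\operatorname{supp}(a)$, and use $\bar A\le b_2$ and (3). With probability at least $1-\epsilon$,
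$$\tfrac h{r-1}L'\le\lambda^2b_2+3\Delta-1\le\bar B-1\quad\text{on }I.$$
Then $L'+a\le\frac rh\bar B=\frac rnB$ on $I$. So the proposal fits in every arrival order. ∎

**Proof of Theorem 1.2.** By the symmetry used in Section 4.1, the tentative decision of a random member of $R$ has expected value $V_2/h$. A blocked request loses at most the value of its proposal. By Lemma 4.3, its expected loss is at most $\epsilon V_1/h$. By Lemma 4.2, the group therefore earns at least
$$\tfrac rh(V_2-\epsilon V_1)\ge\tfrac rh(1-3\epsilon)V_1.$$
Summing over the two groups and using (4) gives $(1-40\epsilon)\,\mathbb E\,\mathsf{Opt}$. ∎

## 5 Applications to Convex Objectives and Mixed Packing-Covering

Here one stage is enough: each $w\in R_g$ receives $\mathrm{Resolve}_{\mathcal A}(w,Q_g)$. Only the offline rule changes with the problem. We again fix a group and drop its subscript. Let $W$ be a uniformly random subset of $Q$ of size $h$. It is a random $h$-set by Observation 3.4.

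### 5.1 Convex objectives

**Proof of the upper bounds in Theorem 1.1.** Let $\mathcal A$ minimize $\Phi(k\cdot\mathrm{load}(W))$. Let $\mu$ minimize $\Phi$ over the mean loads of policies. By Jensen's inequality, $\Phi(\mu)\le\mathbb E\,\mathsf{Opt}$.

The load $L$ is a convex combination of the two vectors $\frac n{r_g}L_{R_g}$. It thus suffices to bound $\mathbb E\,\Phi(\frac nrL_R)$. Put
$$Z=k\cdot\mathrm{load}(W),\qquad \Xi=(X_1-Y_1)+(X_2-Y_2).$$
Lemma 3.2 says that $\frac nrL_R=\mathbb E[Z+k\Xi\mid\mathcal G]$. Let $X_0$ be the load on $W$ of a policy with mean load $\mu$. Convexity, the optimality of $\mathcal A$, and Lemma 2.4 give, respectively,
$$\begin{gathered}\mathbb E\,\Phi(\tfrac nrL_R)\le\mathbb E\,\Phi(Z+k\Xi),\qquad \Phi(Z)\le\Phi(kX_0),\\ kX_0-\mu=k\,\mathbb E[X_0-Y_0\mid W\text{ and its decisions}].\end{gathered} \tag{6}$$
Apply the Lipschitz condition, and Lemma 2.3(1) to each of the three pairs:
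$$\mathbb E\,\Phi(\tfrac nrL_R)\le\Phi(\mu)+6k\,\mathrm{Rad}_h(K)\le\Phi(\mu)+96\,\mathrm{Rad}_s(K)/p.$$
With known distributions, run the policy itself. Symmetrization gives $\mathbb E\|L-\mu\|\le2\,\mathrm{Rad}_n(K)$. ∎

**Corollary 5.1 (Smooth objectives).** *Suppose that $K$ lies in the unit ball of a Hilbert space, and $\Phi$ is convex with $\kappa$-Lipschitz gradient. The same algorithm has regret at most $320\kappa n/p$. In particular, if $\Phi(z)=nf(z/n)$ and $\nabla f$ is $1$-Lipschitz, the regret is at most $320/p$.*

*Proof.* Let $\Psi(z)=\Phi(z)-\Phi(\mu)-\langle\nabla\Phi(\mu),z-\mu\rangle$. This function is nonnegative and has $\kappa$-Lipschitz gradient, so $\|\nabla\Psi\|^2\le2\kappa\Psi$. It follows that $\Psi(z+y)\le2\Psi(z)+\kappa\|y\|^2$.

The vector $\mathbb EZ$ is the mean load of a policy, namely the one that draws $h-1$ other requests and follows $\mathcal A$. By the optimality of $\mu$, the number $c=\langle\nabla\Phi(\mu),\mathbb EZ-\mu\rangle$ is nonnegative. Lemma 2.3(1) gives $\mathbb E\,\Xi=0$ and $\mathbb E\|\Xi\|^2\le16h$. Therefore
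$$\mathbb E\,\Phi(Z+k\Xi)-\Phi(\mu)=c+\mathbb E\,\Psi(Z+k\Xi)\le2\big(\mathbb E\,\Phi(Z)-\Phi(\mu)\big)+16\kappa k^2h.$$
By (6) and smoothness, $\mathbb E\,\Phi(Z)-\Phi(\mu)\le2\kappa k^2h$. The regret is at most $20\kappa k^2h\le320\kappa n/p$. ∎

### 5.2 Packing-covering and load balancing

**Proof of Theorem 1.3.** For part 1, let $\mathcal A$ choose a fractional allocation that minimizes the number $\zeta(W)\ge0$ subject to
$$\mathrm{load}(W)\le\lambda B^p/k+\zeta(W),\qquad B^c/k\le\lambda\,\mathrm{load}(W)+\zeta(W).$$
By assumption, some policy has mean load between $B^c$ and $B^p$. Applying (2) to it with $I=J$ shows that $\zeta(W)\le3\epsilon\beta+20G_0/\epsilon$ for a light $G_0$. Averaging over $W\subseteq Q$, the vector $\bar A$ satisfies the same two inequalities, with an error term of the same form.

Combine this with Corollary 3.3. The two groups involve six light variables in total. With probability at least $1-\delta$, all six are at most $\ln(12/\delta)$. Then, in both groups,
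$$\lambda^{-3}B^c/k-\eta\le\tfrac hrL_R\le\lambda^3B^p/k+\eta,\qquad \eta=O\big(\epsilon\beta+\epsilon^{-1}\ln(2/\delta)\big).$$
Multiply by $r/h$ and sum over the groups. Since $k\eta=O(\epsilon\beta^*)$, part 1 follows.

For part 2, let $\mathcal A$ minimize the makespan of $W$. The policy obtained from the hindsight optimum has mean load at most $\mathbb E\,\mathsf{Opt}$ on every resource. By (2),
$$\sup_j\mathrm{load}_j(W)\le\lambda\,\mathbb E\,\mathsf{Opt}/k+3\epsilon\beta+10G/\epsilon$$
for a light $G$. The packing half of the preceding argument now applies. ∎

## 6 Lower Bounds

### 6.1 Convex objectives

We hide information in blocks of about $1/p$ identical requests, a device taken from [FSW26].

**Proof of the lower bounds in Theorem 1.1.** Fix $a_1,\dots,a_\ell\in K$ and an integer $q\ge1$ with $2q\ell\le n$.

*The hard instance.* In the first phase, for each $l$, there are $q$ requests with menu $\{0,a_l\}$. In the second phase, for each $l$, there is a block of $q$ requests with a single decision. Its load is $a_l$ if $\sigma_l=1$, and $0$ otherwise. Any remaining requests have load $0$. Let
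$$\Phi(z)=\Big\|z-q\sum_la_l\Big\|.$$
In hindsight, the first phase can complement the second, so $\mathsf{Opt}=0$.

Let $E$ be the set of blocks whose signs are unknown at the end of the first phase. Given the algorithm's information and decisions at that time, the final cost is $\|c+\frac q2\sum_{l\in E}\sigma_la_l\|$ for a fixed vector $c$. By symmetry and convexity, its expectation is at least
$$\frac q2\,\mathbb E\Big\|\sum_{l\in E}\sigma_la_l\Big\|. \tag{7}$$

*Known distributions.* Take $q=1$ and $\ell=\lfloor n/2\rfloor$, and let the signs be the randomness of the second-phase types. Then $E=[\ell]$. Since $n\le3\ell$, taking the supremum in (7) gives $\mathrm{Rad}_\ell(K)/2\ge\mathrm{Rad}_n(K)/6$. This bound also holds with a preview. For $p>1/2$, it is at least $\mathrm{Rad}_s(K)/(12p)$.

*The case $p\le1/2$.* Take $\ell=s$ and $q=\lfloor1/(2p)\rfloor\ge1/(4p)$. Draw the signs first, so that every request is deterministic. Now $E$ is the set of blocks missed by the preview, and it is independent of the signs. Every block lies in $E$ with the same probability, which is at least $1-qp\ge1/2$.

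By Jensen's inequality over $E$, the average of (7) is at least $\frac q4\mathbb E\|\sum_l\sigma_la_l\|$. Some fixed choice of signs attains this bound. Taking the supremum over the $a_l$ gives $\mathrm{Rad}_s(K)/(16p)$. ∎

### 6.2 Rounding budgets are necessary

**Proposition 6.1.** *Suppose that an algorithm with known distributions achieves*
$$(1-\epsilon)B^c-\epsilon\beta\le L\le(1+\epsilon)B^p+\epsilon\beta$$
*with probability at least $3/4$, on every instance of $2n$ requests that is always feasible in hindsight. Then $\beta$ is a global rounding budget at accuracy $2\epsilon$.*

*Proof.* Use the known-distribution instance above, with $q=1$, $\ell=n$ and $B^c=B^p=\sum_la_l$. Fix first-phase decisions under which the success probability is at least $3/4$. With probability at least $1/2$, both $\sigma$ and $-\sigma$ lead to success. Their two final loads differ by $\sum_l\sigma_la_l$, which is therefore at most $2\epsilon(\sum_la_l+\beta)$. ∎

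**Proposition 6.2.** *Let $K\subseteq\{0,1\}^J$ and let $B_0$ be a positive integer. Suppose that the following holds for all budgets $B\ge B_0$, all policies on $n+B_0$ requests with mean load at most $(1-\epsilon)B$, and all $a\in K$: with probability at least $1/2$, no resource of $a$ is overloaded. Then $2B_0$ is a local rounding budget at accuracy $2\epsilon$.*

*Proof.* Let request $l\le n$ take $a_l$ with probability $1/2$, and let the last $B_0$ requests take $a$. Let $\mu$ be the mean load, and set $B_j=\max\{B_0,\mu_j/(1-\epsilon)\}$. For $j\in\operatorname{supp}(a)$, absence of overload implies
$$\tfrac12\sum_l\sigma_la_{l,j}\le2\epsilon\mu_j=\epsilon\Big(\sum_la_{l,j}+2B_0\Big).\qquad∎$$

This second converse concerns LP rounding only. An algorithm that reserves capacity may need smaller budgets on some systems. We leave open whether one sample matches every such algorithm.

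### 6.3 Simulating a random order does not suffice

For $p=1$, the reduction of [FSW26] runs a black-box algorithm on the shuffled samples. It serves request $t$ from the state that preceded sample $t$. We show that this reduction does not satisfy the analogue of Lemma 3.2.

**Proposition 6.3.** *Let $K=\{0\}\cup\{\pm\mathbf 1_{[x,1]}:x\in[0,1]\}$ with the supremum norm, and let $n$ be even. Then $\mathrm{Rad}_n(K)\le2\sqrt n$. There are i.i.d. requests and a black box with load $0$ on the samples, for which the reduction of [FSW26] has $\mathbb E\|L\|\ge n/4$.*

*Proof.* After sorting the thresholds, the norm of a signed sum is at most the largest absolute partial sum of a random walk. Doob's $L^2$ inequality gives the first claim.

Each menu contains $\pm\mathbf 1_{[x,1]}$ for all multiples $x$ of $2^{-n}$ in $[0,1]$. Each type also carries a uniform label $\xi\in\{\pm1\}$, encoded by whether its menu contains $0$.

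The black box maintains an interval, initially $[0,1]$, and treats the requests in consecutive pairs. Let $x$ be the current midpoint and $\xi$ the first label of the pair. The first request receives $\xi\mathbf 1_{[x,1]}$ and the second receives $-\xi\mathbf 1_{[x,1]}$. The box then keeps the right half of the interval if $\xi=-1$, and the left half otherwise. Its total load is $0$.

The online counterparts of this pair receive $(\xi'-\xi)\mathbf 1_{[x,1]}$ in total, where $\xi'$ is an independent label. The midpoint of the final interval lies in $[x,1]$ exactly when $\xi=-1$. So each of the $n/2$ pairs contributes $1/2$ in expectation to the load at that point. ∎

## Appendix A: Missing Proofs

### A.1 Balanced pairs: Proof of Lemma 2.3

Exchanging $x_l$ and $y_l$ whenever $\sigma_l=-1$ preserves the law of the pair. We may therefore assume that
$$X+Y=\sum_l(x_l+y_l),\qquad X-Y=\sum_l\sigma_l(x_l-y_l),$$
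with the signs independent of the vectors. Part 1 follows by conditioning on the vectors.

For part 2 we use the convex distance inequality [Tal95, Section 4.1]. For nonempty $A\subseteq\{\pm1\}^h$, let
$$\rho(\sigma)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{\sigma'\in A}\ \sum_l\alpha_l\mathbf 1[\sigma_l\ne\sigma'_l].$$
The inequality states that $\mathbb E\,e^{\rho^2/4}\le1/\Pr[A]$.

Condition on the vectors. Let $A$ be the event in (1) for $x_1,\dots,x_h$, padded with zeros. Then $\Pr[A]\ge1/2$, so $\rho^2/4$ is light.

Fix $j\in I$ and put $m_j=\sum_lx_{l,j}$. Since $\sum_lx_{l,j}^2\le m_j$, some $\sigma'\in A$ satisfies $\sum_lx_{l,j}\mathbf 1[\sigma_l\ne\sigma'_l]\le\rho\sqrt{m_j}$. Hence
$$\sum_l\sigma_lx_{l,j}\le\epsilon(m_j+\beta)+2\rho\sqrt{m_j}\le2\epsilon m_j+\epsilon\beta+\rho^2/\epsilon.$$
The same argument applies to the $y_l$ with signs $-\sigma$, giving a variable $\rho'$. The variable $G=(\rho^2+\rho'^2)/8$ is light, and on $I$,
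$$X-Y\le2\epsilon(X+Y)+2\epsilon\beta+8G/\epsilon.$$
Rearrange, using $1-2\epsilon\ge4/5$ and $(1+2\epsilon)/(1-2\epsilon)\le\lambda$. This gives the claimed inequality. The least nonnegative $G$ for which it holds is a function of $(X,Y)$, so it is also light for the original pair. ∎

### A.2 Rounding budgets

For $a\in[0,1]$, we have $\mathbb E\,e^{2\epsilon(\sigma-\epsilon)a}\le1$, because $\cosh x\le e^{x^2/2}$. Thus a single resource violates the inequality in (1) with probability at most $e^{-2\epsilon^2\beta}$.

**Finitely many resources.** By a union bound, $\beta=\ln(2|I|)/(2\epsilon^2)$ suffices. This gives the first two rows of the table.

**Bounded VC dimension.** Suppose that $K\subseteq\{0,1\}^J$ and that the sets $\{a\in K:a_j=1\}$, for $j\in J$, have VC dimension $d$. By Sauer's lemma [Sau72], they induce at most $(n+1)^d$ patterns on $n$ vectors. Take a union bound over these patterns.

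**Chains.** Suppose that the vectors of $K$, restricted to $I$, are indicators of sets drawn from $c$ chains under inclusion. Split the $a_l$ by chain, and sort each part from the largest set to the smallest. The vectors that use a given resource then form a prefix of each part.

The partial products of $e^{2\epsilon(\sigma_l-\epsilon)}$ form a nonnegative supermartingale. By the maximal inequality, the probability that some prefix of a given part has $\sum(\sigma_l-\epsilon)>\epsilon\beta/c$ is at most $e^{-2\epsilon^2\beta/c}$. So $\beta=c\ln(2c)/(2\epsilon^2)$ suffices.

With laminar capacities, each decision uses a root-to-node path in a tree. The restrictions to one such path form one chain. With unit-length reservations, $J=\mathbb R$ and each decision uses an interval $[x,x+1)$. The restrictions to one such interval are prefixes or suffixes, so $c=2$.

**Semidefinite budgets.** Let $J$ be the unit sphere of $\mathbb R^D$. Loads have the form $u\mapsto u^\top Au$ with $0\preceq A\preceq\mathrm{Id}$. For a fixed symmetric matrix $C$, [Tro12, Corollary 3.3 and Lemma 4.3] give
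$$\mathbb E\operatorname{tr}\exp\Big(C+\theta\sum_l\sigma_lA_l\Big)\le\operatorname{tr}\exp\Big(C+\frac{\theta^2}2\sum_lA_l^2\Big).$$
Take $\theta=2\epsilon$ and $C=-2\epsilon^2\sum_lA_l$. Since $A_l^2\preceq A_l$, the right side is at most $D$. By Markov's inequality, the event in (1) fails with probability at most $De^{-2\epsilon^2\beta}$. So $\beta=\ln(2D)/(2\epsilon^2)$ suffices.
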